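# The theorems of Chernoff and Ingham for eigenfunction expansions, by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Thangavelu proved theorems of Chernoff and Ingham type for compact symmetric spaces, the special Hermite operator and the Hermite operator. We give one short proof of their three main theorems, covering all three settings at once. The key step is the inequality $|1+iy-y^2|\le\max(1,y^2)$. It gives explicit polynomials that converge dominatedly to $e^{ist}$, and these replace the theory of quasi-analytic functions and of the moment problem. No special-function identities, spherical means or Paley–Wiener theorems are used.

## 1. The theorems

Let $(\Omega,P)$ be one of the following pairs.

* **(a)** A compact Riemannian symmetric space, with its nonnegative Laplace–Beltrami operator. Any closed connected real-analytic Riemannian manifold will do.
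* **(b)** $\mathbb C^n$, with the special Hermite operator $-\Delta+\frac14|z|^2-i\sum_j(x_j\partial_{y_j}-y_j\partial_{x_j})$.
* **(c)** $\mathbb R^n$, with the Hermite operator $-\Delta+|x|^2$.

Let $0\le\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues and $P_k$ the spectral projections. Put $t_k=\sqrt{\lambda_k}$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Throughout, $\theta:[0,\infty)\to[0,\infty)$ is nonincreasing and tends to $0$, and
$$I(\theta)=\int_1^\infty\theta(t)\,\frac{dt}{t}.$$

The following are Theorems 1.2, 1.4 and 1.3 of Ganguly and Thangavelu [GT].

**Theorem A.** *Let $f\in C^\infty(\Omega)$ satisfy $P^mf\in L^2(\Omega)$ for all $m\ge0$, and*
$$\sum_{m\ge1}\|P^mf\|^{-1/(2m)}=\infty .$$
*If $f$ vanishes on a nonempty open set $V$, then $f=0$.*

**Theorem B.** *Let $I(\theta)=\infty$, and let $f\in L^2(\Omega)$ vanish on a nonempty open set $V$. Suppose that for each $x\in V$ there is a constant $C_x$ with*
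$$|P_kf(x)|\le C_x\,e^{-t_k\theta(t_k)}\qquad(k\ge0).$$
*Then $f=0$.*

**Theorem C.** *There is a continuous $f\ne0$ with compact support different from $\Omega$ and*
$$\|P_kf\|\le C\,e^{-t_k\theta(t_k)}\qquad(k\ge0)$$
*if and only if $I(\theta)<\infty$. In that case $f$ can be chosen smooth and supported in any prescribed ball.*

The words "different from $\Omega$" are automatic in (b) and (c). In (a) they are implicit in [GT], and they are needed to exclude constants.

### Previous proofs

The Euclidean models are due to Ingham [I] and Chernoff [Ch].

The proof in [GT], which treats rank one in case (a), follows the method of Bhowmik, Pusti and Ray [BPR1]. Its uniqueness part quotes Carleman's theorem on the density of polynomials, in the form given by de Jeu [dJ]. It reaches that theorem through three separate reductions to Jacobi or Laguerre expansions, using spherical means, twisted spherical means and the Weyl transform. Theorem B also needs a moment estimate with Gamma integrals.

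The existence part of [GT] quotes three further results: Ingham's theorem on the line, Koornwinder's Paley–Wiener theorem for Jacobi series, and a construction on the Heisenberg group [BGST]. The Hermite case then needs a transference argument that depends on the parity of the dimension.

Later papers strengthen Theorem A in directions not pursued here. Vanishing conditions at a single point are treated in [BPR2, GMT]. Bhowmik and Pradhan obtain quantitative versions on all compact homogeneous spaces [BP1] and, for regular weight sequences, on compact quasi-analytic manifolds [BP2]. These proofs also quote the central step, either as Carleman's theorem or as a Remez inequality for quasi-analytic functions.

That central step has classical proofs by complex analysis, by inductive estimates of derivatives [Co; H, §1.3], and by Jacobi matrices [S, §6.4]. A recent quantitative version is in [KW].

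### What is new

The contribution is the proof, and in particular the proof of Lemma 1. It does the work of Carleman's theorem with one explicit product and dominated convergence. I know of no earlier use of this argument.

Lemma 1 applies directly to the spectral projections, so the three settings need no separate treatment. Its hypothesis concerns a weight, so Theorem B needs no moment estimate. The only other tool is a smoothing operator, constructed in full in §4, which also produces the examples for Theorem C.

### Background used

In each case
$$P=D^*D+q,\qquad D=\nabla+i\alpha,$$
with $\alpha$ a real vector field and $q\ge0$. The pair $(\alpha,q)$ is $(0,0)$ in (a), $(\frac12(-y,x),0)$ in (b), and $(0,|x|^2)$ in (c). We take two textbook facts for granted.

**(F1) The spectrum.** $L^2(\Omega)$ has an orthonormal basis of eigenfunctions, smooth in (a) and Schwartz in (b) and (c). Moreover $\lambda_k\ge ck^\gamma$ for some $c,\gamma>0$. In (a) this bound follows from Weyl's law [Ta, Ch. 8]. In (b) and (c), $\lambda_k=2k+n$ [Th, Ch. 1].

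**(F2) Elliptic regularity.** If $P^mg\in L^2$ for all $m$, then $g$ is smooth. For every $f\in L^2$, the eigenfunction $P_kf$ is real analytic, and for compact $K\subset\Omega$,
$$\sup_K|P_kf|\le C_K(1+\lambda_k)^d\,\|P_kf\|,\qquad d=\dim\Omega .$$
The bound is the interior estimate for $P^d$ followed by Sobolev's inequality [Ta, Ch. 5]. For analyticity see [H, §8.6].

Testing against the basis gives $P_kPf=\lambda_kP_kf$ whenever $f,Pf\in L^2$. By analyticity, **to prove $f=0$ it suffices to show that every $P_kf$ vanishes on $V$.** For bounded $F$ we write $F(\sqrt P)=\sum_kF(t_k)P_k$.

## 2. The key lemma

For real $y$ we have $|1+iy-y^2|^2=1-y^2+y^4$. This is at most $1$ if $|y|\le1$, and at most $y^4$ if $|y|\ge1$. Hence
$$|1+iy-y^2|\le\max(1,y^2).\tag{1}$$

In numerical analysis, $1+iy-y^2$ is the amplification factor of Matsuno's time-stepping scheme [M]. The Taylor polynomials $1+iy$ and $1+iy-y^2/2$ fail (1), since their modulus exceeds $1$ for all $y\neq0$.

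**Lemma 1.** *Let $a_1\ge a_2\ge\cdots>0$ with $\sum a_j=\infty$, and put*
$$W(t)=\prod_{j\ge1}\max(1,a_j^2t^2)=\sup_{m\ge0}\,(a_1\cdots a_m)^2\,t^{2m}\in[1,\infty].$$
*If complex numbers $c_k$ satisfy*
$$\sum_k|c_k|\,W(t_k)<\infty\qquad\text{and}\qquad\sum_kc_k\lambda_k^m=0\quad(m=0,1,2,\dots),$$
*then every $c_k$ is zero.*

Here $0\cdot\infty=0$. The two expressions for $W$ agree because the $a_j$ are nonincreasing. The first hypothesis makes every series in the second absolutely convergent.

*Proof.* Fix $s>0$. For $N$ so large that $a_1+\dots+a_N\ge s$, put
$$h_j=\frac{s\,a_j}{a_1+\dots+a_N},\qquad Q_N(t)=\prod_{j=1}^N\bigl(1+ih_jt-h_j^2t^2\bigr).$$
Since $h_j\le a_j$, inequality (1) gives $|Q_N|\le W$.

As $N\to\infty$ we have $\max_j h_j=h_1\to0$, while $\sum_{j\le N} h_j=s$ and $\sum_{j\le N} h_j^2\le sh_1\to0$. Since $1+iy-y^2=\exp(iy+O(y^2))$ near $y=0$, it follows that $Q_N(t)\to e^{ist}$ for each real $t$.

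Now $Q_N(-t)=\overline{Q_N(t)}$, so $\operatorname{Re}Q_N$ is a polynomial in $t^2$. Therefore $\sum_kc_k\operatorname{Re}Q_N(t_k)=0$, and dominated convergence gives
$$\sum_kc_k\cos(st_k)=0\qquad\text{for every }s>0 .$$
Multiply by $\cos(st_l)$, average over $0<s<T$, and let $T\to\infty$. Since $\sum|c_k|<\infty$, only the term $k=l$ survives, and $c_l=0$. ∎

## 3. Proof of Theorem A

Put $M_m=\|P^mf\|$, so that $M_m^2=\sum_k\lambda_k^{2m}\|P_kf\|^2$. If some $M_m$ is zero, then $f=P_0f$ is analytic, and so $f=0$. Otherwise normalise $M_0=1$, which does not affect the divergence hypothesis, and set
$$a_j=\Bigl(\frac{M_{j-1}}{2M_j}\Bigr)^{1/2},\qquad\text{so that}\qquad (a_1\cdots a_m)^2=\frac{1}{2^mM_m}.$$
By Cauchy–Schwarz, $M_j^2\le M_{j-1}M_{j+1}$. So the $a_j$ are nonincreasing.

To see that $\sum a_j=\infty$ we repeat the usual proof of Carleman's inequality. The AM–GM inequality for the numbers $ja_j$, together with $m!\ge(m/e)^m$, gives
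$$\frac1{\sqrt2}\sum_{m\ge1}M_m^{-1/(2m)}=\sum_{m\ge1}(a_1\cdots a_m)^{1/m}\le\sum_{m\ge1}\frac e{m^2}\sum_{j\le m}ja_j\le2e\sum_{j\ge1}a_j .$$

Let $\varphi\in C_c^\infty(V)$ and $c_k=\langle P_kf,\varphi\rangle$. Since $P^mf$ vanishes on $V$,
$$\sum_kc_k\lambda_k^m=\langle P^mf,\varphi\rangle=0 .$$
Since $|c_k|\le\|P_kf\|\,\|P_k\varphi\|$, Cauchy–Schwarz gives $\sum_k|c_k|\lambda_k^m\le M_m\|\varphi\|$. Bounding the supremum in $W$ by a sum, we get
$$\sum_k|c_k|W(t_k)\le\sum_{m\ge0}\frac1{2^mM_m}\sum_k|c_k|\lambda_k^m\le2\|\varphi\| .$$
By Lemma 1 all $c_k$ vanish. As $\varphi$ was arbitrary, every $P_kf$ vanishes on $V$, and so $f=0$. ∎

## 4. Smoothing with control of the support

Say that a bounded operator $T$ on $L^2(\Omega)$ has *reach at most $r$* if
$$\operatorname{supp}Tg\subset\{x:\operatorname{dist}(x,\operatorname{supp}g)\le r\}\qquad\text{for all }g\in L^2(\Omega).$$
Reaches add under composition. A common bound on the reach passes to averages and to strong limits.

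The ideas in this section are classical. Lemma 2 is finite propagation speed, proved by the energy method. Lemma 3 is Ingham's product [I], transferred to $P$ by the wave equation in the manner of Cheeger, Gromov and Taylor [CGT].

**Lemma 2.** *For $s\ge0$, the operator $\cos(s\sqrt P)$ has reach at most $s$.*

*Proof.* Let $\rho$ be the distance to a nonempty closed set $K$. Let $\chi(r)=e^{-1/r}$ for $r>0$, and $\chi(r)=0$ for $r\le0$. The weight $w(s,x)=\chi(\rho(x)-s)$ is bounded and Lipschitz, and $|\nabla w|\le-w_s$ almost everywhere.

First let $g$ be a finite combination of the basis functions in (F1), and put $u(s)=\int_0^s\cos(\sigma\sqrt P)g\,d\sigma$. Then $u_{ss}+Pu=0$. Set
$$E=|u_s|^2+|Du|^2+q|u|^2 .$$
We differentiate $\int wE$, write $wDu_s=D(wu_s)-u_s\nabla w$, and integrate by parts. There are no boundary terms, since $\Omega$ is closed or $u$ is Schwartz. The wave equation leaves
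$$\frac d{ds}\int_\Omega wE=\int_\Omega\Bigl(w_sE-2\operatorname{Re}\bigl(\overline{u_s}\,Du\cdot\nabla w\bigr)\Bigr)\le\int_\Omega\bigl(w_s+|\nabla w|\bigr)E\le0 .$$
At $s=0$ we have $E=|g|^2$, and always $E\ge|u_s|^2$. Hence
$$\int_\Omega\chi(\rho-s)\,\bigl|\cos(s\sqrt P)g\bigr|^2\le\int_\Omega\chi(\rho)\,|g|^2 .$$
By density this holds for every $g\in L^2$. For $K=\operatorname{supp}g$ the right side is zero, so $\cos(s\sqrt P)g$ vanishes where $\rho>s$. ∎

**Lemma 3.** *Let $\eta\ge0$ be nonincreasing on $[1,\infty)$ with $I(\eta)<\infty$, and let $\delta>0$. There is a function $\Phi:[0,\infty)\to[-1,1]$ such that*

1. *$\Phi(t)>0$ for $t\le1/\delta$;*
2. *$\Phi(\sqrt P)$ has reach at most $\delta$;*
3. *$\Phi(t)=O(e^{-t\eta(t)})$ as $t\to\infty$.*

*Proof.* The numbers $b_j=e\,\eta(j)/j$ are summable by the integral test. Choose $J$ with $\sum_{j>J}b_j\le\delta$, and put
$$\Phi(t)=\prod_{j>J}\operatorname{sinc}(b_jt),\qquad \operatorname{sinc}y=\frac{\sin y}y=\int_0^1\cos(\sigma y)\,d\sigma .$$
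The product converges absolutely because $|1-\operatorname{sinc}y|\le y^2$. For $t\le1/\delta$ every factor is positive, which proves 1.

By Lemma 2 and the integral formula, $\operatorname{sinc}(b_j\sqrt P)$ has reach at most $b_j$. The partial products are bounded by $1$ and converge pointwise, so the corresponding operators converge strongly. This proves 2.

For large $t$ we have $\eta(t)\le1$. Every $j$ with $J<j\le t\eta(t)$ then satisfies $j\le t$, so
$$b_jt\ge e\,t\eta(t)/j\ge e .$$
Each of these factors has modulus at most $1/e$, and there are at least $t\eta(t)-J-1$ of them. This proves 3. ∎

We record a direct consequence of (F1) and (F2). If $\|P_kg\|=O(e^{-\sqrt{t_k}})$, then $g$ is smooth and
$$P^mg(x)=\sum_k\lambda_k^m\,P_kg(x)\qquad(x\in\Omega,\ m\ge0),\tag{2}$$
because each of these series converges both in $L^2$ and locally uniformly.

## 5. Proof of Theorem B

We use only the weaker hypothesis
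$$|P_kf(x)|\le C_x(1+\lambda_k)^d\,e^{-t_k\theta(t_k)}\qquad(x\in V,\ k\ge0).\tag{3}$$
The choice of $a_j$ below, and the device of smoothing $f$ first, are adapted from [I, GT].

**The weight.** Since $I(\theta)=\infty$, the function $\theta$ is positive. The numbers $a_j=\theta(j^3)/(2j)$ decrease, and
$$\sum_ja_j\ge\int_1^\infty\frac{\theta(r^3)}{2r}\,dr=\frac{I(\theta)}6=\infty .$$
In the product $W(t)$, the factors with $j^3<t$ contribute at most $(1+a_1t)^{2t^{1/3}}\le Ce^{\sqrt t}$. For the other factors we have $a_jt\le y/j$, where $y=t\theta(t)/2$, and
$$\prod_{j\ge1}\max(1,y/j)=\max_{m\ge0}\frac{y^m}{m!}\le e^y .$$
These factors therefore contribute at most $e^{2y}$, and
$$W(t)\le C\,e^{\sqrt t+t\theta(t)}.\tag{4}$$

**The coefficients.** Fix $x\in V$ and $0<\delta<\operatorname{dist}(x,\operatorname{supp}f)$. Take $\Phi$ from Lemma 3 with $\eta(t)=2t^{-1/2}$, so that $\Phi(t)=O(e^{-2\sqrt t})$. Put
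$$g=\Phi(\sqrt P)f,\qquad c_k=P_kg(x)=\Phi(t_k)\,P_kf(x).$$
The function $g$ vanishes near $x$. So (2) gives $\sum_kc_k\lambda_k^m=0$ for all $m$. By (3) and (4),
$$|c_k|\,W(t_k)\le C'(1+\lambda_k)^d\,e^{-\sqrt{t_k}},$$
which is summable by (F1).

Lemma 1 now gives $c_k=0$ for all $k$. Thus $P_kf(x)=0$ whenever $t_k\le1/\delta$. Letting $\delta\to0$, we get $P_kf(x)=0$ for every $k$. Since $x\in V$ was arbitrary, $f=0$. ∎

## 6. Proof of Theorem C

**Necessity.** Suppose $I(\theta)=\infty$ and $f$ has the stated support and decay. Then $f$ vanishes on the nonempty open set $V=\Omega\setminus\operatorname{supp}f$. By (F2) it satisfies (3). So $f=0$ by §5.

**Sufficiency.** Suppose $I(\theta)<\infty$. Given a ball $B(x_0,r)$, choose $0<\delta<r/2$ with $\delta t_0\le1$. Let $v\ne0$ be an eigenfunction with eigenvalue $\lambda_0$, and let $g=v\,\mathbf 1_{B(x_0,\delta)}$. Since $v$ is analytic, $\langle g,v\rangle>0$, and so $P_0g\ne0$.

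Take $\Phi$ from Lemma 3 with $\eta(t)=\theta(t)+t^{-1/2}$, and put $f=\Phi(\sqrt P)g$. Then $f$ is supported in the closed ball of radius $2\delta$ about $x_0$. It is nonzero because $P_0f=\Phi(t_0)P_0g\ne0$. Finally,
$$\|P_kf\|\le|\Phi(t_k)|\,\|g\|\le C\,e^{-t_k\theta(t_k)-\sqrt{t_k}} .$$
This gives the required decay, and $f$ is smooth by the observation at the end of §4. ∎

## References

[BGST] S. Bagchi, P. Ganguly, J. Sarkar, S. Thangavelu, *An analogue of Ingham's theorem on the Heisenberg group*, arXiv:2204.10017.

[BP1] M. Bhowmik, S. Pradhan, *Uniqueness results for quasi-analytic functions on compact Lie groups and homogeneous spaces*, arXiv:2606.04524.

[BP2] M. Bhowmik, S. Pradhan, *Quantitative uniqueness properties for functions on compact quasi-analytic manifolds*, arXiv:2606.04530.

[BPR1] M. Bhowmik, S. Pusti, S. K. Ray, *Theorems of Ingham and Chernoff on Riemannian symmetric spaces of noncompact type*, J. Funct. Anal. 279 (2020), 108760.

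[BPR2] M. Bhowmik, S. Pusti, S. K. Ray, *A theorem of Chernoff on quasi-analytic functions for Riemannian symmetric spaces*, arXiv:2103.07667.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

[Ch] P. R. Chernoff, *Quasi-analytic vectors and quasi-analytic functions*, Bull. Amer. Math. Soc. 81 (1975), 637–646.

[Co] P. J. Cohen, *A simple proof of the Denjoy–Carleman theorem*, Amer. Math. Monthly 75 (1968), 26–31.

[dJ] M. de Jeu, *Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights*, Ann. Probab. 31 (2003), 1205–1227.

[GMT] P. Ganguly, R. Manna, S. Thangavelu, *On a theorem of Chernoff on rank one Riemannian symmetric spaces*, arXiv:2103.13888.

[GT] P. Ganguly, S. Thangavelu, *Theorems of Chernoff and Ingham for certain eigenfunction expansions*, Adv. Math. 386 (2021); arXiv:2011.09940.

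[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[I] A. E. Ingham, *A note on Fourier transforms*, J. London Math. Soc. 9 (1934), 29–32.

[KW] F. Koehler, B. Wu, *Constructive approximation under Carleman's condition, with applications to smoothed analysis*, arXiv:2512.04371.

[M] T. Matsuno, *Numerical integrations of the primitive equations by a simulated backward difference method*, J. Meteor. Soc. Japan 44 (1966), 76–84.

[S] K. Schmüdgen, *The Moment Problem*, Springer, 2017.

[Ta] M. E. Taylor, *Partial Differential Equations I, II*, 2nd ed., Springer, 2011.

[Th] S. Thangavelu, *Lectures on Hermite and Laguerre Expansions*, Princeton University Press, 1993.
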